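# The shortest minimal rank-metric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varpi_q(k,m)$ be the least length of a $k$-dimensional minimal rank-metric code over $\mathbb F_{q^m}/\mathbb F_q$. We prove that $\varpi_q(k,m)=2k$ for every $q$, every $m\ge3$ and every $k\ge5m^2$. Eventual equality was known only for odd $m$. A new lower bound shows that the order $m^2$ of the threshold is best possible. We also determine $\varpi_q(3,m)$ and $\varpi_q(k,4)$ for every $q$, and the eventual least length of $r$-minimal codes.

## 1. Introduction

Put $L=\mathbb F_{q^m}$. An $[n,k]$ code is a $k$-dimensional $L$-subspace of $L^n$. The *support* of a vector or subcode $D$ is the smallest subspace $S\subseteq\mathbb F_q^n$ such that $L\otimes S$ contains $D$. Its dimension is the *weight* $\operatorname{wt}D$. A code is *minimal* if $\operatorname{supp}c'\subseteq\operatorname{supp}c$ implies $c'\in Lc$ for all codewords $c,c'$.

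Let $\varpi_q(k,m)$ be the least length of a minimal code of dimension $k$. Equivalently, it is the least dimension of a linear cutting blocking set in $L^k$. Every greater length also occurs.

### Previous results

Alfarano, Borello, Neri and Ravagnani [1] introduced these codes and proved
$$k+m-1\le\varpi_q(k,m)\le 2k+m-2\qquad(k,m\ge2).$$
They left the intermediate lengths open. The best later results are as follows.

* Xu, Kan and Han [13] proved $\varpi_q(k,m)\le2k+m-3$ for $m\ge3$, and $\varpi_q(k,3)=2k$. Further lower bounds appear in [4, 13].
* Giannoni [8] proved $\varpi_q(k,m)\ge2k$ for $m\ge3$, with equality when $m$ is **odd** and $k$ is sufficiently large. For $m=5$, $k\ge32$ suffices. For general odd $m$, the first-moment criterion of [8, Section 4] needs $k$ of order $m^4$.
* For $m=4$, the known building blocks of length $2k$ are the $[6,3]$ codes of [1] and, when $q$ is an odd power of $2$, the $[8,4]$ codes of [4]. See [8] for direct sums.
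* For $k=3$ and $m\ge4$, length $m+2$ was known when $m\not\equiv3,5\pmod 6$ [1], and for each odd $m$ and infinitely many $q$ [2, 12]. For arbitrary $q$ and $m$ the bound was $m+3$ [10].

### New results

All statements hold for every prime power $q$.

**Theorem 1.** Let $m\ge3$. Then $\varpi_q(k,m)=2k$ for all $k\ge5m^2$, and for all even $k\ge2m^2$.

**Theorem 2.** For $m\ge3$ and $k\ge2$,
$$\varpi_q(k,m)\ge 2k+\frac{(m-1)^2-8k}{4(m+1)}.$$

Thus the dimension from which $\varpi_q(k,m)=2k$ holds lies between $(m-1)^2/8$ and $5m^2$. For $2\le k\le m^2/10$ and $m\to\infty$, the excess $\varpi_q(k,m)-2k$ has order exactly $m$.

**Theorem 3.** $\varpi_q(3,m)=m+2$ for all $m\ge4$.

**Theorem 4.** $\varpi_q(k,4)=2k$ for all $k\ge3$.

With [1, 13], these determine $\varpi_q(k,m)$ whenever $k\le3$ or $m\le4$. The proof of Theorem 3 also gives, for every $q$, a scattered linear set of the largest possible rank $7$ in $\mathrm{PG}(2,q^5)$. This is the problem studied in [2].

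Following [13, Theorem 4.4], a code of dimension at least $r+1$ is *$r$-minimal* if every $(r+1)$-dimensional subcode has weight greater than $rm$. For $r=1$ this is minimality [4, Theorem 3.4], and we use this characterization throughout.

**Theorem 5.** Let $1\le r\le m-2$ and $k\ge r+1$. Every $r$-minimal $[n,k]$ code has $n\ge(r+1)k$. This length is attained for all $k\ge11r^2m^2$.

Previously, length $(r+1)k$ was known to be attainable for $r=m-2$ [13], and for large $k$ when $\gcd(m,r+1)=1$ [8].

We do not determine $\varpi_q(k,m)$ throughout the range $m\ge5$, $4\le k<5m^2$. For $m=5$, the threshold of [8] is smaller than our general one.

### Method

For Theorems 1 and 5 we use codes that are linear over an auxiliary field, as in [5, 8, 9]. We also use Giannoni's idea [8] of a weight profile preserved by direct sums. The new step is to exclude all copies of a forbidden subcode at once, through the nonvanishing of a single determinant. This removes the coprimality conditions. For $r=1$ it works with blocks of sizes $2$ and $3$, which gives the quadratic threshold.

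### Notation and standard facts

Let $F=\overline{\mathbb F}_q$. For a vector, matrix or subspace $x$, let $x^{[h]}$ be its entrywise $q^h$-th power.

* The weight of a code is the $\mathbb F_q$-dimension of the span of the columns of a generator matrix.
* A subspace of $F^s$ stable under $x\mapsto x^{[h]}$ has a basis over $\mathbb F_{q^h}$. Hence the vectors $x^{[h]}$, for $x\in D$ and $0\le h<m$, span $F\otimes\operatorname{supp}D$.
* If $x\in L^s$ has weight $s$, any $s$ consecutive vectors $x^{[h]}$ form a basis of $F^s$ (Moore determinant).
* If all nonzero words of an $[n,k]$ code have weight at least $d$, then $km\le n(m-d+1)$ (Singleton bound [6]).

## 2. Lower bounds

**Proof of the inequality in Theorem 5.** Suppose $C$ is $r$-minimal and $n<(r+1)k$. The sum $C+C^{[1]}+\dots+C^{[r]}$ is not direct. So there are $c_0,\dots,c_r\in C$, not all zero, with $\sum_l c_l^{[l]}=0$.

Let $D$ be their span and $t=\dim D$. Choose a basis $b_1,\dots,b_t$ of $D$ such that the last $t-1$ of the $c_l$ lie in $\langle b_1,\dots,b_{t-1}\rangle$. Write $c_l=\sum_j a_{lj}b_j$. The columns of the matrix with rows $b_j$ lie in the kernel of the $\mathbb F_q$-linear map
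$$L^t\to L,\qquad x\mapsto\sum_l\Big(\sum_j a_{lj}x_j\Big)^{q^l}.$$
On the last coordinate this map is a nonzero $q$-polynomial of $q$-degree at most $r+1-t$. Its rank is therefore at least $m-(r+1-t)$, and
$$\operatorname{wt}D\le\beta(t):=(t-1)m+r+1-t.\tag{1}$$

Now take a subcode $D$ satisfying (1) whose dimension $t\le r+1$ is as large as possible. Since $\beta(r+1)=rm$, we have $t\le r$. Since $\beta(t+1)=\beta(t)+m-1$, every word of $C\setminus D$ has weight $m$ modulo $\operatorname{supp}D$. The Singleton bound gives $n-\operatorname{wt}D\ge m(k-t)$.

Extending $D$ to dimension $r+1$ adds at most $m(r+1-t)$ to its weight, so $\operatorname{wt}D\ge m(t-1)+1$. Therefore
$$n\ge m(k-1)+1\ge(r+2)(k-1)+1\ge(r+1)k,$$
a contradiction. ∎

**Proof of Theorem 2.** Let $C$ be a minimal $[n,k]$ code. Then $n\ge2k$ and $n>m$. Put $w=m+1-\lceil km/n\rceil$, so that $(m+1)/2\le w\le m$.

By the Singleton bound, some nonzero $c\in C$ has weight at most $w$. Choose a subspace $S\supseteq\operatorname{supp}c$ of dimension $w$. For $c'\in C\setminus Lc$, minimality gives $\dim(S+\operatorname{supp}c')\ge m+1$. So the image of $C$ modulo $L\otimes S$ is an $[n-w,k-1]$ code of minimum weight at least $m+1-w$. The Singleton bound now gives
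$$(k-1)m\le w(n-w)\le(m+1)n-km-\frac{(m+1)^2}{4}.$$
Thus $(m+1)n\ge2km+(m-1)^2/4$, which is the stated bound. ∎

## 3. Construction for large dimension

Fix $1\le r\le m-2$ and put $\mu=rm/(r+1)$. Call a code *good* if $\operatorname{wt}D>\mu\dim D$ for every subcode $D$ with $1\le\dim D\le r+1$. A good code of dimension at least $r+1$ is $r$-minimal.

**Direct sums of good codes are good.** Given $D\subseteq C_1\oplus C_2$, let $D_1=D\cap C_1$ and let $D_2$ be the projection of $D$ to $C_2$. The projection maps $\operatorname{supp}D$ onto $\operatorname{supp}D_2$ and kills $\operatorname{supp}D_1$. Hence $\operatorname{wt}D\ge\operatorname{wt}D_1+\operatorname{wt}D_2$, while $\dim D=\dim D_1+\dim D_2$.

A *pattern* is an $[s,j]$ code $D$ with support $\mathbb F_q^s$ such that

* $1\le j\le r+1$ and $s\le\mu j$;
* $\operatorname{wt}D'>\mu\dim D'$ for every nonzero proper subcode $D'$.

If a code is not good, a violating subcode of least dimension becomes a pattern once we choose a basis of its support.

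Let $D$ be a pattern, with words written as columns. For $h\in\mathbb Z/m$, let $D_h\subseteq F^s$ be the $F$-span of $D^{[h]}$. Then $\dim D_h=j$ and $\sum_hD_h=F^s$. For a block size $a$ and a tuple $\theta=(\theta_h)\in(F^{ra\times a})^m$, define
$$\Phi_\theta:F^{a\times s}\oplus F^{ra\times s}\to\bigoplus_h\operatorname{Hom}(D_h,F^{ra}),\qquad(\phi,\psi)\mapsto\big((\psi-\theta_h\phi)|_{D_h}\big)_h .$$

**Proposition 6.** For every pattern and every $a\ge r+1$, the map $\Phi_\theta$ is injective for some $\theta$.

We prove this in Section 4. First we deduce the theorems.

**The random code.** Let $K=\mathbb F_{q^e}$, let $R=L\otimes_{\mathbb F_q}K$, and let $\gamma_1,\dots,\gamma_m$ be a basis of $L/\mathbb F_q$. Choose $T_1,\dots,T_m\in K^{ra\times a}$ independently and uniformly. Put $T=\sum_i\gamma_i\otimes T_i$ and
$$C_T=\{(c,Tc):c\in R^a\}\subseteq L\otimes_{\mathbb F_q}K^{(r+1)a}.$$
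This is an $[(r+1)ae,\,ae]$ code over $L$.

Suppose $C_T$ contains a copy of the pattern $D$. Then there is a nonzero pair $(\phi,\psi)\in K^{a\times s}\oplus K^{ra\times s}$ such that $\psi x=T\phi x$ in $R^{ra}$ for all $x\in D$. Apply the ring homomorphisms $R\to F$ given by $u\otimes v\mapsto u^{q^h}v$. We obtain
$$\Phi_\theta(\phi,\psi)=0,\qquad\text{where }\theta_h=\sum_i\gamma_i^{q^h}T_i .$$

Over $F$, the substitution $(T_i)\mapsto(\theta_h)$ is an invertible linear change of variables. By Proposition 6, some maximal minor of $\Phi_\theta$ is therefore a nonzero polynomial in the entries of the $T_i$. Its degree is at most $sa$, since only the columns belonging to $\phi$ involve $\theta$. The Schwartz–Zippel lemma gives
$$\Pr(C_T\text{ contains a copy of }D)\le sa\,q^{-e}.\tag{2}$$

**Counting patterns.** A pattern is determined, up to $\mathrm{GL}_s(q)$, by the $\mathbb F_q$-span of the columns of a generator matrix. We can choose the matrix so that this span contains $\mathbb F_q^j$. So the number of inequivalent $[s,j]$ patterns is at most
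$$\binom{j(m-1)}{s-j}_q<4q^{(s-j)(jm-s)}.\tag{3}$$

**Proof of Theorem 1.** The lower bound was proved in Section 2. The case $m=3$ is [13, Corollary 5.4], and the case $m=4$ follows from Theorem 4. Let $m\ge5$, $r=1$ and $a\in\{2,3\}$.

For each $j\in\{1,2\}$, the exponent in (3) is strictly increasing for $j\le s\le jm/2$ and is at most $m(m-2)$. Hence there are fewer than $16q^{m(m-2)}$ inequivalent patterns. If $e\ge m^2-1$, then (2) shows that $C_T$ fails to be good with probability at most
$$48m\,q^{m(m-2)-e}\le48m\,2^{1-2m}<1.$$
So good $[2k,k]$ codes exist for $k=2e$ and for $k=3e$, whenever $e\ge m^2-1$. Every $k\ge5(m^2-1)+2$ has the form $2e+3e'$ with $e,e'\ge m^2-1$. Taking direct sums finishes the proof. ∎

**Proof of existence in Theorem 5.** By Theorem 1 we may assume $r\ge2$, so $m\ge4$. Take $a\in\{r+1,r+2\}$.

A pattern has $s>\mu(j-1)$, so $jm-s<j(m-\mu)+\mu<2m$. Also $s\le rm$, so the exponent in (3) is at most $2rm^2$. There are at most $m^3$ pairs $(j,s)$, and $sa\le m^3$. Thus $C_T$ fails to be good with probability at most $4m^6q^{2rm^2-e}$. This is less than $1$ for $e\ge3rm^2$.

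Every $k\ge3r(2r+3)m^2+r(r+1)$ has the form $(r+1)e+(r+2)e'$ with $e,e'\ge3rm^2$. This threshold is at most $11r^2m^2$, and we again take direct sums. ∎

## 4. Proof of Proposition 6

We give a direct proof for $r=1$, the case needed for Theorem 1. For general $r$ we use theorems on noncommutative rank.

### 4.1. The case $r=1$

Here $a\ge2$. Write $\mathcal K(\theta)=\ker\Phi_\theta$.

Suppose first that $j=1$, so $s\le m/2$. Take $\theta_h=0$ for $0\le h<s$ and $\theta_h=I$ for $s\le h<m$. Any $s$ consecutive spaces $D_h$ span $F^s$. So the equations force $\psi=0$ and $\psi=\phi$. Thus $\mathcal K(\theta)=0$ for this $\theta$, and hence on a dense open set.

Now let $j=2$, so $s\le m$. Suppose that $\mathcal K(\theta)\ne0$ for all $\theta$. Put
$$A_h(\theta)=\{x\in D_h:\phi x=0\text{ for all }(\phi,\psi)\in\mathcal K(\theta)\}.$$
Choose a dense open set $\Omega$ on which $\Phi_\theta$ has maximal rank, $\mathcal K(\theta)$ has a basis given by regular functions, and each $\dim A_h(\theta)$ is constant.

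The map $\theta\mapsto\theta'$ defined by $\theta'_{h+1}=\theta_h^{[1]}$ is a Zariski homeomorphism, and
$$A_{h+1}(\theta')=A_h(\theta)^{[1]}.\tag{4}$$
So on $\Omega$ the dimension of $A_h(\theta)$ does not depend on $h$.

**Step 1: the spaces $A_h(\theta)$ are lines for $\theta\in\Omega$.** Their dimension is not $2$, since that would force $\phi=\psi=0$.

We use a standard fact. If a linear map $\Phi$ has maximal rank in the family $\Phi+u\Psi$, $u\in F$, then $\Psi(\ker\Phi)\subseteq\operatorname{im}\Phi$. Indeed, suppose $\Phi v=0$ and $\Psi v\notin\operatorname{im}\Phi$, and choose $v_i$ whose images form a basis of $\operatorname{im}\Phi$. The vectors $(\Phi+u\Psi)v_i$ and $\Psi v$ are independent at $u=0$, hence for some $u\ne0$, and the rank increases.

The map $\Phi_\theta$ is not injective, and it goes from dimension $2as$ to dimension $2am\ge 2as$. So it is not surjective. Choose a nonzero tuple of maps $\chi_h\in\operatorname{Hom}(F^a,D_h)$ that annihilates its image under the trace pairing. Varying $\theta_h$ in a direction $\eta\in F^{a\times a}$, the standard fact gives
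$$\operatorname{tr}(\eta\,\phi\chi_h)=0\qquad\text{for all }\eta\text{ and all }(\phi,\psi)\in\mathcal K(\theta).$$
Thus $\operatorname{im}\chi_h\subseteq A_h(\theta)$. Some $\chi_h$ is nonzero, so the common dimension is $1$.

After shrinking $\Omega$, we can fix vectors $y_h\in D_h$ with $y_h\notin A_h(\theta)$ for all $\theta\in\Omega$.

**Step 2: for generic $\theta$, the space $I_h(\theta)=\{\phi y_h:(\phi,\psi)\in\mathcal K(\theta)\}$ equals $F^a$.** This is an instance of blow-up regularity (compare [14]). Let $t\ge1$ be the generic dimension of $I_h(\theta)$. Represent this space by a Plücker vector $p(\theta)\in\Lambda^tF^a$ whose entries are polynomials without a common factor. Such a vector is unique up to a constant.

For $g\in\mathrm{GL}_a(F)$ we have $I_h(g\theta g^{-1})=gI_h(\theta)$. Hence
$$p(g\theta g^{-1})=\kappa(g)\,(\Lambda^tg)\,p(\theta)$$
for an algebraic character $\kappa$ of $\mathrm{GL}_a$. This character is an integer power of the determinant. Scalar matrices $g$ fix $\theta$, so $a$ divides $t$, and $t=a$. Shrink $\Omega$ so that $I_h(\theta)=F^a$ on $\Omega$ for all $h$.

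**Step 3: the lines $A_h(\theta)$ are constant on $\Omega$.** We treat $A_0$; the same argument applies to the others. Fix a value $\ell$ of $A_0$, and let $Y=\{\theta\in\Omega:A_0(\theta)=\ell\}$. This set is nonempty and closed in $\Omega$. Suppose $Y\neq\Omega$, and let $f$ be a nonzero polynomial of least degree vanishing on $Y$.

Take $\theta\in Y$, an index $h$, and $(\phi,\psi)\in\mathcal K(\theta)$ with $\phi y_0\ne0$. Then $\ell=\ker(\phi|_{D_0})$. Let $\eta$ be a matrix with $\eta\phi y_h=0$. Since $\phi(D_h)$ is spanned by $\phi y_h$, replacing $\theta_h$ by $\theta_h+u\eta$ keeps $(\phi,\psi)$ in the kernel. For all but finitely many $u$, the new point lies in $\Omega$, and therefore in $Y$. So the derivative of $f$ at $\theta$ in this direction is zero.

By Step 2, the vectors $\phi y_h$ arising from kernel elements with $\phi y_0\ne0$ span $F^a$. Since $a\ge2$, two of them are independent. Every matrix is the sum of one that kills the first and one that kills the second. Hence all partial derivatives of $f$ vanish on $Y$.

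By minimality of the degree, these derivatives are identically zero. So the nonconstant polynomial $f$ is a $p$-th power, where $p=\operatorname{char}F$. Its $p$-th root also vanishes on $Y$, a contradiction.

**Step 4: conclusion.** By (4), the constant lines satisfy $A_{h+1}=A_h^{[1]}$. In particular $A_0$ is defined over $L$, so it is spanned by a word $x\in D$. For $\theta\in\Omega$, every $(\phi,\psi)\in\mathcal K(\theta)$ vanishes on $\sum_hA_h=F\otimes\operatorname{supp}x$.

Put $s'=s-\operatorname{wt}x$. Then $s'\ge1$, because $\mathcal K(\theta)\ne0$. Also $s'<m/2$, because $\operatorname{wt}x>m/2$. So $D$ modulo $\operatorname{supp}x$ is an $[s',1]$ pattern, and its kernel is nonzero for every $\theta\in\Omega$. This contradicts the case $j=1$. ∎

### 4.2. General $r$

The formula of Fortin and Reutenauer for noncommutative rank [7, Theorem 1] and Iwamasa's blow-up bound [11, Theorem 1.1] together give the following.

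> Let $B_0,\dots,B_t:V\to V'$ be linear maps of finite-dimensional $F$-spaces, with $\operatorname{rank}B_i\le a$ for $i\ge1$. Suppose $\dim\sum_{i\ge0}B_iP\ge\dim P$ for every subspace $P\subseteq V$. Then $B_0\otimes I+\sum_{i\ge1}B_i\otimes X_i$ is injective for some $X_i\in F^{a\times a}$.

In [11] the coefficient of $B_0$ is also a generic matrix. Multiplying by its inverse gives the form above.

Let $V$ consist of tuples $(\phi,\psi_1,\dots,\psi_r)$ of linear forms on $F^s$. Let $V'=\bigoplus_{l,h}D_h^*$, with $1\le l\le r$ and $h\in\mathbb Z/m$. Let $B_0$ send a tuple to $(\psi_l|_{D_h})_{l,h}$, and let $B_{l,h}$ send it to $-\phi|_{D_h}$ in position $(l,h)$. Each $B_{l,h}$ has rank $j\le a$. Moreover
$$\Phi_\theta=B_0\otimes I+\sum_{l,h}B_{l,h}\otimes\theta_{l,h},$$
where $\theta_{l,h}$ is the $l$-th square block of $\theta_h$. It remains to check the condition on subspaces.

Given $P\subseteq V$, let $A_h\subseteq D_h$ be the common kernel of the first coordinates of its elements. Put $N=\sum_hA_h$, so that $A_h=D_h\cap N$. The space $Q=\sum_{l,h}B_{l,h}P$ equals $\bigoplus_{l,h}(D_h/A_h)^*$. If $v\in P$ and $B_0v\in Q$, then all $r+1$ coordinates of $v$ vanish on $N$. Therefore
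$$\dim(B_0P+Q)-\dim P\ge\delta(N):=r\sum_h\big(j-\dim(D_h\cap N)\big)-(r+1)(s-\dim N).$$

We show that $\delta\ge0$ on all subspaces of $F^s$. The function $\delta$ is submodular, so it has a unique largest minimizer. It is Frobenius invariant, so this minimizer is $F\otimes N_0$ for some $N_0\subseteq\mathbb F_q^s$. With $D'=D\cap(L\otimes N_0)$, the minimum value is
$$(r+1)\big[(\mu j-s)+(\dim N_0-\mu\dim D')\big].$$
If $D'\ne D$, both terms are nonnegative by the definition of a pattern. If $D'=D$, then $N_0=\mathbb F_q^s$ and the value is $0$. ∎

## 5. Dimension three: proof of Theorem 3

An $\mathbb F_q$-subspace of $L^k$ is *scattered* if it meets every one-dimensional $L$-subspace in dimension at most $1$. By [1, Theorem 6.3] and the bound $\varpi_q(3,m)\ge m+2$, it suffices to find a scattered subspace of dimension $m+2$ that spans $L^3$. The case $m=4$ is in [1], so let $m\ge5$.

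Write $L=\mathbb F_q(\alpha)$ and put $Z=\langle1,\alpha,\alpha^2\rangle_{\mathbb F_q}$. Let $U_0$ be an $(m-1)$-dimensional subspace of the scattered space $\{(x,x^q):x\in L\}$. For a uniformly random $\mathbb F_q$-linear map $g:Z\to L^2$, put
$$U_g=\{(u+g(z),\,z):u\in U_0,\ z\in Z\}\subseteq L^2\oplus L.$$
This space has dimension $m+2$ and spans $L^3$.

**Bad events.** Suppose two $\mathbb F_q$-independent vectors of $U_g$ are $L$-proportional. Their last coordinates $z_1,z_2$ are $\mathbb F_q$-independent, since otherwise both vectors would lie in $U_0\oplus0$. So for the plane $P=\langle z_1,z_2\rangle\subset Z$, the event
$$E_P:\qquad z_2g(z_1)-z_1g(z_2)\in z_1U_0+z_2U_0$$
occurs. This event does not depend on the basis of $P$. There are $M=q^2+q+1$ planes. We show that with positive probability no $E_P$ occurs.

Give $L^2$ the form $\operatorname{Tr}_{L/\mathbb F_q}(v\cdot v')$, and put $W=U_0^\perp$. For $v\ne0$, scatteredness gives $\dim(v\cdot U_0)\ge m-2$. Hence
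$$\dim_{\mathbb F_q}\{\lambda\in L:\lambda v\in W\}\le2\qquad(v\neq0).\tag{5}$$
The sum $z_1U_0+z_2U_0$ is direct, again by scatteredness. So its orthogonal complement $W_P=\{v:Pv\subseteq W\}$ has dimension $2$.

Identify the dual of $\operatorname{Hom}_{\mathbb F_q}(Z,L^2)$ with $Z\otimes_{\mathbb F_q}L^2$. Then $E_P$ says that $g$ is annihilated by the two-dimensional space
$$\Lambda_P=\{z_1\otimes z_2v-z_2\otimes z_1v:v\in W_P\}.$$
Thus $\Pr(E_P)=q^{-2}$. Each nonzero element of $\Lambda_P$ is a tensor of rank two whose left factors span $P$. So different spaces $\Lambda_P$ meet trivially, and the events are pairwise independent.

**Triples.** Suppose $P_1,P_2,P_3$ are distinct and the sum of the $\Lambda_{P_i}$ is not direct. Take a nontrivial relation, with parameters $v_i\in W_{P_i}$.

Suppose first that the planes share a nonzero vector $z$. Write $P_i=\langle z,y_i\rangle$ with $y_1+y_2+y_3=0$. The relation is
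$$\sum_i(z\otimes y_iv_i-y_i\otimes zv_i)=0.$$
Comparing coefficients of $y_1$ and $y_2$ gives $v_1=v_2=v_3\ne0$. Then $Zv_1\subseteq W$, contrary to (5).

So there is a basis $e_1,e_2,e_3$ of $Z$ with $P_i=\langle e_{i+1},e_{i+2}\rangle$, indices modulo $3$. Comparing coefficients now gives $e_iv_j=e_jv_i$. Thus $v_i=e_iv$ for some $v\ne0$, and $e_1e_2v$, $e_1e_3v$, $e_2e_3v$ all lie in $W$. By (5), the products $e_1e_2$, $e_1e_3$, $e_2e_3$ are linearly dependent over $\mathbb F_q$.

View $\operatorname{Sym}^2Z$ as the space of quadratic forms on $Z^*$, with $X_i$ corresponding to $\alpha^i$. Since $m\ge5$, the kernel of the multiplication map $\operatorname{Sym}^2Z\to L$ is spanned by $X_0X_2-X_1^2$. The dependence just found is a nonzero element of this kernel. It vanishes at the dual basis vectors $e_i^*$, which are the equations of the $P_i$. So the three planes correspond to points of a fixed conic with $q+1$ points.

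Consequently, all but at most $q^3-q$ ordered triples of distinct events are independent. In an exceptional triple, all three events occur with probability at most $q^{-4}$.

**A Bonferroni-type estimate.** Let $N$ be the number of events that occur, and write $(N)_i$ for the falling factorial. We have shown that
$$\mathbb EN=\frac M{q^2},\qquad\mathbb E(N)_2=\frac{(M)_2}{q^4},\qquad\mathbb E(N)_3\le\frac{(M)_3+(q^3-q)(q^2-1)}{q^6}.$$
The polynomial
$$H(N)=(N-1)(N-q-1)(N-q-2)=(N)_3-(2q+1)(N)_2+(q+1)(q+2)(N-1)$$
is nonnegative at every positive integer. Substituting the moments gives
$$\mathbb EH(N)\le-\frac{(q+1)^2(q^3-2q^2+1)}{q^4}<0\qquad(q\ge2).$$
Hence $N=0$ for some $g$, and for this $g$ the space $U_g$ is scattered. ∎

## 6. Extension degree four: proof of Theorem 4

Let $m=4$ and $k\ge3$. The lower bound was proved in Section 2. For the upper bound it suffices to find an $\mathbb F_q$-subspace $T\subset L^k$ of dimension $2k$ such that
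$$\dim_{\mathbb F_q}(T\cap W)\le3\quad\text{for every two-dimensional }L\text{-subspace }W.\tag{6}$$
Indeed, let the columns of $G$ be a basis of the trace dual $T^\perp$, which has dimension $2k$. Then $\operatorname{wt}(WG)=8-\dim_{\mathbb F_q}(T\cap W)\ge5$ for every such $W$. So $G$ has rank $k$ and generates a minimal code.

We use a subspace of the kind employed in [3] to construct scattered linear sets. Let $E=\mathbb F_{q^2}$, with conjugation $\bar x=x^q$. Choose $\omega\in L\setminus E$, write $\omega^2=b\omega-c$ with $b,c\in E$, and put $\nu=c\bar c\in\mathbb F_q^*$. Let $\zeta$ generate $\mathbb F_{q^k}^*$, and let $B\in\mathrm{GL}_k(q)$ be the companion matrix of its minimal polynomial. Set
$$T=\{x+\omega B\bar x:x\in E^k\}.$$
This is the fixed space of the $E$-semilinear involution
$$J(x+\omega y)=B^{-1}\bar y+\omega B\bar x\qquad(x,y\in E^k).$$
In particular, $\mathbb F_q$-independent vectors of $T$ are $E$-independent.

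Suppose $W$ violates (6). Since $\dim_EW=4$, it is the $E$-span of $T\cap W$, and so $JW=W$.

Let $X$ be multiplication by $\omega$, and put $Y=JXJ$. These $E$-linear maps preserve $W$ and satisfy $X^2=bX-c$ and $Y^2=\bar bY-\bar c$. In the coordinates $(x,y)$,
$$XJ(x,y)=(-cB\bar x,\ B^{-1}\bar y+bB\bar x).$$
Hence $XY=(XJ)^2$ is block triangular, with diagonal blocks $\nu B^2$ and $B^{-2}$. Its eigenvalues are
$$\nu\zeta^{2q^i}\quad\text{and}\quad\zeta^{-2q^i}\qquad(0\le i<k).\tag{7}$$

These $2k$ values are distinct. A coincidence would make $(q^k-1)/(q-1)$ divide a positive integer $2(q^t\pm1)$ with $0\le t\le\lfloor k/2\rfloor\le k-2$. But $2(q^{k-2}+1)<q^{k-1}+q^{k-2}+1$.

Let $\Sigma$ be the set of eigenvalues of $XY$ on $W$. The map $XY$ commutes with the semilinear bijection $XJ$ of $W$. So $\Sigma$ is closed under $\lambda\mapsto\lambda^q$.

It is also closed under $\lambda\mapsto\nu/\lambda$. To see this, let $v\in W\otimes_EF$ be an eigenvector for $\lambda$. Then $Yv=\lambda X^{-1}v=\lambda(bv-Xv)/c$. So the space $\langle v,Xv\rangle=\langle v,Yv\rangle$ is invariant under both $X$ and $Y$.

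* If this space has dimension two, then $XY$ has determinant $c\bar c=\nu$ on it. Its other eigenvalue is $\nu/\lambda$.
* If it has dimension one, then $\lambda$ is the product of an element of $\{\omega,\omega^{q^2}\}$ and an element of $\{\omega^q,\omega^{q^3}\}$. Thus $\nu/\lambda=\lambda^{q^2}\in\Sigma$.

These two operations act transitively on the values (7). Hence $|\Sigma|=2k\ge6$, contradicting $\dim_EW=4$. This proves (6). ∎
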